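\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\Large\bf On the realization of formal Dulac series \\ satisfying an algebraic ODE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We ask when a Dulac series formally satisfying an algebraic ordinary differential equation (ODE) is the asymptotic
expansion of an actual solution. We give a sufficient condition in terms of the Newton polygon, which covers all
Dulac series with real exponents. For complex exponents we prove that the question is algorithmically undecidable,
already for a one-parameter family of formal solutions of one fixed equation with integer coefficients.
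\end{abstract}

\section{Introduction}

Let $F=F(x,y_0,\ldots,y_n)$ be a polynomial and $\delta=x(d/dx)$. Suppose that the equation
\begin{equation}\label{ODE}
F(x,y,\delta y,\dots,\delta^n y)=0
\end{equation}
is formally satisfied by a {\it Dulac series}
\begin{equation}\label{series}
\varphi=\sum_{k=0}^{\infty}p_k(\ln x)\,x^{\lambda_k},\qquad p_k\in{\mathbb C}[t],\quad \lambda_k\in{\mathbb C},\quad
\re\lambda_k\to+\infty .
\end{equation}
We write $\Phi=(\varphi,\delta\varphi,\dots,\delta^n\varphi)$ and denote by $\val\varphi$ the least real part of an
exponent occurring in $\varphi$.

These series go back to Dulac's memoir on limit cycles \cite{Du}, and they are among the basic formal solutions produced
by the algorithms of power geometry \cite{Br}. R.\,Gontsov and I.\,Goryuchkina \cite{GG1}, \cite{GG3} proved their
convergence under a condition of Fuchsian type on the linearization of (\ref{ODE}) along $\varphi$. Without such a
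condition the series may diverge, and the question is then whether it describes any solution at all.

Rays and sectors will have the vertex at the origin and a small radius, and will lie on the Riemann surface of the logarithm.
For a function $y$ holomorphic near each point of a ray or a sector, we write $y\sim\varphi$ if
$$
\delta^j\Bigl(y-\sum_{\re\lambda_k\leqslant K}p_k(\ln x)\,x^{\lambda_k}\Bigr)=O(|x|^K),\qquad x\to0,
$$
there for all $j$ and $K$. Such expansions are unique and are compatible with sums, products and $\delta$. We say that
$\varphi$ is {\it realized} on a ray or in a sector if (\ref{ODE}) has a solution $y\sim\varphi$ there.

Formal power series solutions are always realized. For this circle of results see A.\,Kuznetsov \cite{Ku1} (smooth solutions),
J.-P.\,Ramis and Y.\,Sibuya \cite{RS} (solutions in sectors) and B.\,Braaksma \cite{Bra} (multisummability). For real
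series with real exponents and logarithms, differentiable solutions on the real axis are provided by \cite{Ku2} and by
J.\,van der Hoeven's theorem on transserial Hardy fields \cite{vdH}. For complex exponents there are estimates of the growth
of the coefficients \cite{GG2}, while the existence of actual solutions is mentioned and left aside in the survey \cite{GG4}.

Assume that $\frac{\partial F}{\partial y_n}(x,\Phi)\ne0$. The {\it Newton polygon} of (\ref{ODE}) along $\varphi$ is given by
the greatest convex non-decreasing sequence $\nu_0,\dots,\nu_n$ such that
$\nu_j\leqslant\val\frac{\partial F}{\partial y_j}(x,\Phi)$. Our first result is a sufficient condition of realization.
\medskip

{\bf Theorem 1.} {\it Let the series $(\ref{series})$ formally satisfy $(\ref{ODE})$ and let
$\frac{\partial F}{\partial y_n}(x,\Phi)\ne0$. Suppose that there is $\beta\in\mathbb R$ such that
$$
\frac{\partial F}{\partial y_j}(x,\Phi)=a_j(\ln x)\,x^{\nu_j+i\beta}+\dots,\qquad j=0,\dots,n,
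$$
where $a_j\in{\mathbb C}[t]$ $($possibly $a_j=0)$ and the dots stand for a series of valuation greater than $\nu_j$. Then every
ray is the bisector of an open sector in which $\varphi$ is realized.}
\medskip

{\bf Corollary.} {\it If the exponents $\lambda_k$ are real, the conclusion of Theorem $1$ holds for every formal solution
$(\ref{series})$ of every algebraic ODE, with no further assumption.}
\medskip

The condition on the imaginary parts cannot be dropped: Example 2 below gives a formal solution of a second order equation
which is realized on no ray. One would therefore like to have a necessary and sufficient condition. Our main result
shows that no effective one exists.
\medskip

{\bf Theorem 2.} {\it Let $E\subset\mathbb N$ be an infinite recursively enumerable set. There are a polynomial
$F\in{\mathbb Z}[x,y_0,\dots,y_n]$ and a one-parameter family of real Dulac series
$$
\varphi_c=\sum_{k=0}^{\infty}p_k(c;\,\ln x,\cos\ln x,\sin\ln x)\,x^k,
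$$
formally satisfying $(\ref{ODE})$, such that for every sufficiently large integer $c$:

$1)$ if $c\notin E$, then $\varphi_c$ is realized on the ray $\arg x=0$ by a real analytic solution;

$2)$ if $c\in E$, then $\varphi_c$ is realized on no ray.

\noindent Each $p_k$ is a polynomial with rational coefficients in $c^{\pm1}$, $\ln x$, $\cos\ln x$, $\sin\ln x$, $\pi$ and one
fixed computable real number $r$, and this polynomial is computable from $k$.}
\medskip

Taking a non-recursive set $E$, we see that {\it no algorithm decides whether a given formal Dulac series solution of an
algebraic ODE is the asymptotic expansion of an actual solution}.

The closest earlier result known to us is due to J.\,Denef and L.\,Lipshitz \cite{DL}: one cannot decide whether the radius of
convergence of a power series solution is less than one. That is a question about a disc of prescribed size, whereas Theorem 2
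concerns only the germ at the origin. We encode a Diophantine equation by an elementary function, following D.\,Richardson \cite{Ri}.
The new step is a linear equation whose solutions near $x=0$ detect the poles of this function, however distant they are.
We do not know whether realization in some open sector is decidable, nor whether convergence is.

Theorem 1 and its corollary are proved in Section 3, after a reduction of the equation in Section 2. The proof of Theorem 2 is
independent of these sections. In Section 4 we pass from the set $E$ to a meromorphic function, in Section 5 we study the linear equation
just mentioned, and in Section 6 we obtain from it a single algebraic ODE. Section 7 contains two examples.

\section{An equation for the remainder}

In Sections 2 and 3 the conditions of Theorem 1 are assumed. After a rotation of $x$, the given ray is $\arg x=0$. We put
$t=-\ln x$, $\partial=d/dt=-\delta$, and work in the half-strip $|\im t|\leqslant1/2$, with $\re t$ large. A function is
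{\it flat} if it is $O(e^{-\gamma t})$ for every $\gamma$.

We divide (\ref{ODE}) by $x^{\nu_0+i\beta}$ and write $\nu_j$ for $\nu_j-\nu_0$ and $a_j(t)$ for $(-1)^ja_j(-t)$. Then, for some $p$,
$$
0=\nu_0=\dots=\nu_p,\qquad \nu_{p+l}=k_1+\dots+k_l,\qquad 0<k_1\leqslant\dots\leqslant k_{n-p}.
$$
At the vertices of the polygon, which include $j=p$ and $j=n$, one has $a_j\ne0$.
\medskip

{\bf Lemma 1.} {\it There is a holomorphic function $f\sim\varphi$ in the half-strip such that the substitution $y=f+u$ turns
$(\ref{ODE})$ into
\begin{equation}\label{reduced}
Mu=R+\sum_{j=0}^nb_j\,\partial^ju+Q(t,u,\dots,\partial^nu),
\end{equation}
where
$$
M=a_p\,(1-\xi_{n-p}^{-1}\partial)\cdots(1-\xi_1^{-1}\partial)\,L_0,\qquad L_0=\sum_{j=0}^p\frac{a_j}{a_p}\,\partial^j .
$$
Here $\xi_l=X_l(t)e^{k_lt}$ with non-zero algebraic functions $X_l$, the function $R$ is flat, and
$b_j=O(e^{-(\nu_j+2\eta)t})$ for some $\eta>0$. The polynomial $Q$ in $u,\dots,\partial^nu$ has no terms of degree less than two, and
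its coefficients are $O(e^{Ct})$.}
\medskip

{\bf Proof.} We use the Borel--Ritt construction
$$
f=\sum_kp_k(-t)\,e^{-\lambda_kt}\bigl(1-\exp(-\beta_ke^t)\bigr).
$$
For $|\im t|\leqslant1$, $\re t\geqslant0$, the last factor is at most $\beta_k|e^t|$ in modulus and differs from $1$ by a flat function.
Choose $\beta_k>0$ so small that the $k$-th term is at most $2^{-k}|x|^{\re\lambda_k-2}$ there. Then $f\sim\varphi$ for
$|\im t|\leqslant1/2$, the derivatives being estimated by Cauchy's inequalities.

By Taylor's formula the equation for $u$ has a flat free term and a nonlinear part of the required form. The coefficient of
$\partial^ju$ in its linear part is
\begin{equation}\label{coef}
a_j(t)\,e^{-\nu_jt}+O(e^{-(\nu_j+2\eta)t})
\end{equation}
for small $\eta>0$. It remains to choose the $\xi_l$ so that the coefficients of $M$ also have the form (\ref{coef}).

For a side of the polygon with a slope $k>0$ and with ends $j_1<j_2$, we take as the $X_l$ the roots of
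$\sum_{j=j_1}^{j_2}a_j(t)X^{j-j_1}$. Thus
\begin{equation}\label{side}
\sum_{j=j_1}^{j_2}a_je^{-\nu_jt}Z^{j-j_1}=a_{j_1}e^{-\nu_{j_1}t}\prod_{k_l=k}(1-Z/\xi_l).
\end{equation}
Expand $M$. The terms without factors $\xi^{-1}$ give $a_pL_0$. A term with $l\geqslant1$ such factors, possibly differentiated, has order
$j\leqslant p+l$ and a coefficient $O(t^Ce^{-\nu_{p+l}t})$. If $j<p+l$, then $\nu_{p+l}\geqslant\nu_j+k_1$, and the term is absorbed
by the remainder in (\ref{coef}), for small $\eta$. The same happens if $j=p+l$ and the slopes of the $l$ factors are not the $l$ smallest ones.
By (\ref{side}), the remaining terms of order $j>p$ add up to $a_je^{-\nu_jt}\partial^j$. {\hfill $\Box$}

\section{Proof of the theorem on the realization}

For $\omega\in\mathbb C$ with $\im\omega=1$ and for $0<b_0<1/2$, consider the half-strips with a slanted end
$$
\Sigma_T=\{\tau+b\,\omega\mid \tau\geqslant T,\ -b_0\leqslant b\leqslant b_0\}.
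$$
Let $B_\gamma$ be the Banach space of functions that are continuous on $\Sigma_T$, holomorphic inside, and have a finite norm
$\sup|v(t)|\,e^{\gamma\re t}$.
\medskip

{\bf Lemma 2.} {\it One can choose $\omega$, $b_0$ and $\gamma_0$ so that, for all large $T$, the operator $M$ has a right inverse $S$ on
$B_{\gamma_0}$ with the following property. For every $\gamma\geqslant\gamma_0$ the operators
$$
\partial^jS:\ B_\gamma\to B_{\gamma-\nu_j-\eta},\qquad j=0,\dots,n,
$$
are bounded, and for a fixed $\gamma$ their norms stay bounded as $T\to\infty$.}
\medskip

{\bf Proof.} We apply the Hukuhara--Turrittin theorem \cite[\S19]{Wa} to the companion system of $L_0$. In a sector about the positive
$t$-axis it has a fundamental matrix $U(t)\,{\rm diag}(e^{q_1},\dots,e^{q_p})$, where $U^{\pm1}=O(t^C)$ and the $q_j$ are
polynomials in a root of $t$. The transformation $U$ makes this system diagonal. Hence we have to invert finitely many operators
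$\partial-\xi$, where $\xi$ is one of the $\xi_l$ or $q_j'$. In all cases $\xi=X(t)e^{kt}$, where $k\geqslant0$ and $X$ is
algebraic. Put $\mu=|\xi|$ if $k>0$ and $\mu=1$ if $k=0$.

If $X\ne0$ and $\alpha$ is the leading coefficient of $X$ at infinity, then $\arg\xi=\arg\alpha+k\im t+o(1)$. Choose $\omega$ with
$\re(\alpha\omega)\ne0$ for all these $\alpha$. Then choose $b_0$ so small that $\re(\alpha\omega e^{ikb})\ne0$ for $|b|\leqslant b_0$, and so that
$\re(\alpha e^{\pm ikb_0})\ne0$ whenever $k>0$.

Let $q'=\xi$. We define a path $\ell(t)$ starting at $t\in\Sigma_T$. It first goes to the boundary of the strip in that one of the
directions $\pm\omega$ in which $\re q$ increases (in the direction $\omega$ if $\xi=0$). On the boundary line so reached, $\re\xi$ has a
limit in $[-\infty,+\infty]$. If the limit is $-\infty$, the path continues to the left, up to the corner of $\Sigma_T$. Otherwise it
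continues to the right, up to infinity. The end of the path does not depend on $t$, so
$$
Iv(t)=-\int_{\ell(t)}e^{q(t)-q(s)}v(s)\,ds
$$
satisfies $(\partial-\xi)Iv=v$.

Put $h(s)=\re q(s)+\gamma\re s$, where $\gamma$ is large enough, and let $T$ be large depending on $\gamma$. On the horizontal part of $\ell(t)$ one
has $dh\geqslant\kappa\mu\,|ds|$ with a constant $\kappa>0$. If $k>0$, this also holds on the slanted part. If $k=0$, the slanted part has
bounded length and $h$ drops along it by at most a constant. Therefore
$$
\int_{\ell(t)}e^{h(t)-h(s)}\mu(s)\,|ds|\leqslant C(\gamma),
$$
uniformly in $t$ and $T$. If $T$ is kept fixed and $\gamma$ is increased, the inequalities for $dh$ can fail only on a compact set, and the
integral is still bounded in $t$. Thus $\partial-q_j'$ and $1-\xi_l^{-1}\partial=-\xi_l^{-1}(\partial-\xi_l)$ have right inverses that do not
depend on $\gamma$ and are bounded on $B_\gamma$, uniformly as $T\to\infty$.

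Given $v\in B_\gamma$, put $u_{n-p}=v/a_p$ and solve successively
$$
(1-\xi_l^{-1}\partial)u_{l-1}=u_l\quad(l=n-p,\dots,1),\qquad L_0u=u_0 .
$$
Set $Sv=u$. Multiplication by a power of $t$ costs an arbitrarily small loss in $\gamma$. Hence all the $u_l$, and the $\partial^ju$ with $j<p$,
are bounded in $B_{\gamma-\eta/2}$ in terms of $v$. The relations $\partial u_{l-1}=\xi_l(u_{l-1}-u_l)$ and the ordering of the slopes
show by induction that $\partial^lu_0$ is a linear combination of $u_0,\dots,u_l$ with coefficients $O(t^Ce^{\nu_{p+l}t})$.
Differentiating $L_0u=u_0$, we obtain the required bound for $\partial^{p+l}u$, $0\leqslant l\leqslant n-p$. {\hfill $\Box$}
\medskip

{\bf Proof of Theorem 1.} Put $u=Sv$ in (\ref{reduced}). The equation takes the form $v={\cal N}(v)$. By Lemmas 1 and 2, for every
sufficiently large $\gamma$ the map $\cal N$ sends $B_\gamma$ to $B_{\gamma+\eta}$. On the unit ball it is bounded and Lipschitz, uniformly
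as $T\to\infty$. The inclusion $B_{\gamma+\eta}\subset B_\gamma$ has norm $O(e^{-\eta T})$. So, for a fixed $\gamma$ and a large $T$, the map
$\cal N$ is a contraction of the unit ball of $B_\gamma$. Its fixed point $v$ belongs to $B_{\gamma+\eta}$, then to $B_{\gamma+2\eta}$, and so on.
Hence $v$ and $u$ are flat, and the solution $y=f+u$ satisfies $y\sim\varphi$ for $|\arg x|<b_0/2$. {\hfill $\Box$}
\medskip

{\bf Proof of the Corollary.} Among the non-zero differential polynomials vanishing at $\varphi$, take $F_0$ of the least order $n_0$ and then of
the least degree in $y_{n_0}$. Let $H$ be the product of $\partial F_0/\partial y_{n_0}$ and the leading coefficient of $F_0$ with respect
to $y_{n_0}$. By minimality, $H$ does not vanish at $\varphi$. Theorem 1 applies to $F_0$ with $\beta=0$ and gives a solution $y\sim\varphi$ of
$F_0=0$. Divide $F$ by $F_0$ and its derivatives. The remainder vanishes at $\varphi$ and is therefore zero, so some product $H^sF$ lies in the
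differential ideal generated by $F_0$. Since $H$ does not vanish identically along $y$, the function $y$ satisfies (\ref{ODE}). {\hfill $\Box$}

\section{From Diophantine equations to poles}

We turn to Theorem 2. From now on the numerical values of $c$ are positive integers. Let
$$
\Omega=\{|W|\leqslant1/2\}\cup\{|\arg W|\leqslant3\pi/4\}\subset\mathbb C .
$$

{\bf Lemma 3.} {\it There is an elementary function $G_c(W)$, given by $(\ref{G})$ below, which is meromorphic near $\Omega$, holomorphic at $0$,
and has the following properties.

$1)$ If $c\notin E$, then $G_c$ has no poles in $\Omega$ and $|G_c(W)|\leqslant C\exp(-|W|^{1/2}/4)$ there.

$2)$ If $c\in E$, then $G_c$ has a pole $W_0>0$.}
\medskip

{\bf Proof.} By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is $P\in{\mathbb Z}[c,X_1,\dots,X_d]$ such that $c\in E$ if and only if
$P(c,X)=0$ for some $X\in{\mathbb Z}^d$. Take an integer $C_0$ such that $\Lambda=C_0(c^2+X_1^2+\dots+X_d^2)^{C_0}$ bounds the
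gradient of $P(c,\cdot)$ on the unit cube centred at $X\in{\mathbb R}^d$. Following the idea of \cite{Ri}, put
$$
R(c,X)=2P^2+\Lambda^2\sum_{j=1}^d\sin^2\pi X_j .
$$
If $X^*$ is an integer point nearest to $X$, then $|X-X^*|^2\leqslant\frac14\sum\sin^2\pi X_j$, whence $P(c,X^*)^2\leqslant R(c,X)$. Thus
$R\geqslant1$ on ${\mathbb R}^d$ for $c\notin E$, while $R$ has a zero for $c\in E$.

Every point of ${\mathbb R}^d$ is a limit point, as $u\to+\infty$, of the curve $X_j(u)=u\sin u^{2j}$. Indeed, start from a large $u=U$. For
$j=1,\dots,d$ in turn, increase $u$ by $O(U^{1-2j})$ so that $X_j$ takes the prescribed value. The preceding coordinates have derivatives
$O(U^{2j-2})$, so they change only by $O(1/U)$. Consequently, the entire function
$$
f_c(u)=1+u^2\bigl(R(c,X(u))-1\bigr),\qquad f_c(0)=1,
$$
is at least $1$ on $\mathbb R$ if $c\notin E$, and has a positive zero if $c\in E$.

In the region $\re u\geqslant-1$, $|\im u|\leqslant e^{-\re u}$, the functions $\im u^{2j}$ are bounded. Hence $X_j$ and $X_j'$ grow at most
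polynomially there, and so $\im X_j$ is bounded as well. It follows that $|f_c'(u)|\leqslant C_1c^{C_1}e^{\re u}$ in this region, for some
positive integer $C_1$. Using the principal branches, define
\begin{equation}\label{G}
G_c(W)=\frac{\exp\bigl(1-\sqrt{1+W}\bigr)}{f_c(u)},\qquad u=\ln\bigl(1+\eta_c\ln(1+W)\bigr),\qquad \eta_c=\frac1{10\,C_1c^{C_1}}.
\end{equation}
The map $W\mapsto u$ sends the positive axis onto itself, which gives 2).

For $W\in\Omega$ one has $\re e^u\geqslant9/10$ and $|\im e^u|\leqslant\pi\eta_c$. Hence $\re u>-1$ and $|\im u|\leqslant5\eta_ce^{-\re u}$, so that
$|f_c(u)-f_c(\re u)|\leqslant1/2$. For $c\notin E$ this gives $|f_c(u)|\geqslant1/2$. Finally, $\re\sqrt{1+W}\geqslant|W|^{1/2}/4$ for
$|\arg W|\leqslant3\pi/4$, and 1) follows. {\hfill $\Box$}

\section{A model equation}

Let $N$ be a large integer, $\eps=1/N$, and let $r$ be a real number close to $1/2$. Both will be fixed in Lemma 4. In this section
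$t=-N\ln x$, $\sigma=(\eps+i)t$, and a prime denotes $d/dt$. Put
$$
w=-ix(1+rx^{iN})=-ie^{-\eps t}(1+re^{-it}),\qquad W=N^4x^{1+iN}\ln^4x=t^4e^{-\sigma},
$$
and consider the equation
\begin{equation}\label{model}
w\,y'+y=w\,g,\qquad g=G_c(W).
\end{equation}
Define
$$
g_0=g,\qquad g_{k+1}=-(wg_k)',\qquad y_K=w\,(g_0+\dots+g_{K-1}).
$$
Then $wy_K'+y_K=w(g-g_K)$. Since $w$ is divisible by $x$, the expansions of the $y_K$ tend to a formal solution
$$
\psi_1\in{\mathbb C}[\ln x,x^i,x^{-i}][[x]]
$$
of (\ref{model}). In any horizontal half-strip $W\to0$, and Cauchy's inequalities give $y_K=O(1)$ and $g_K=O(e^{-K\eps t})$ there, together
with all derivatives.

We will show that $\psi_1$ is realized on the positive axis exactly when $c\notin E$. The equation (\ref{model}) reads
$(e^qy)'=e^qg$, where $q'=1/w$. We take the primitive
$$
q(t)=ie^{\eps t}\sum_{k=0}^\infty\frac{(-r)^ke^{-ikt}}{\eps-ik},\qquad \im t<\ln(1/r).
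$$
It satisfies $q(t+2\pi)=\rho\,q(t)$ with $\rho=e^{2\pi\eps}$. Let $h=\re q$. On the real axis
$$
h'(t)=-\frac{re^{\eps t}\sin t}{|1+re^{-it}|^2}.
$$
So $h$ has local minima at the points $v_m=(2m-1)\pi$, and it increases as $t$ moves away from $v_m$ up to the distance $\pi$. The minimal values are
$$
h_m=h(v_m)=\rho^mh_0,\qquad h_0=-e^{-\eps\pi}\sum_{k\geqslant1}\frac{kr^k}{k^2+\eps^2}<0 .
$$

The poles of $q'$ are the points $v_m+i\ln(1/r)$. Continue $q$ upwards between the two poles with real parts $\pm\pi$. For $\im t>\ln(1/r)$ we get
\begin{equation}\label{upper}
q=A+e^{\sigma}\Psi(e^{it}),\qquad \Psi(\zeta)=\sum_{k=1}^\infty\frac{(-\zeta)^{k-1}}{r^k(k-i\eps)},
\end{equation}
where $A=q(+i\infty)$. For the continuation between the poles above $v_m$ and $v_{m+1}$, the constant $A$ is replaced by $\rho^mA$.

The idea is to make $\re A$ equal to $h_0$. A path from $v_m$ to $v_{m+1}$ on which $h$ hardly exceeds $h_m$ must then go far from the
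real axis, where $W$ is no longer small. Let $b^\pm=\pm2\pi/3+i$.
\medskip

{\bf Lemma 4.} {\it For every sufficiently large $N$ there are a computable number $r$ close to $1/2$ and $\kappa>0$ such that

$1)$ $\re A=h_0$;

$2)$ $h\leqslant h_0$ on the segments $[-\pi,b^-]$ and $[\pi,b^+]$;

$3)$ $h\leqslant h_0-\kappa|e^\sigma|$ on the half-lines $t=b^\pm-\tau/(\eps+i)$, $\tau\geqslant0$.}
\medskip

{\bf Proof.} The difference $\re A-h_0$ is the real part of the integral of $dt/w$ along $[-\pi,0]\cup[0,i\infty)$. It is a computable
real analytic function of $(\eps,r)$ near $(0,1/2)$. For $\eps=0$ one has $dt/w=d\ln(e^{it}+r)$, and the difference equals $\ln r-\ln(1-r)$.
By the implicit function theorem it has a simple zero $r=r(\eps)$ tending to $1/2$ as $\eps\to0$. For rational $\eps$ this zero is
computable. This gives 1).

In the limit $\eps=0$, $r=1/2$, the differences $h-h(\pm\pi)$ and $h-\re A$ all become
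\begin{equation}\label{limit}
\ln|1+2e^{it}|\leqslant2e^{-\im t}\bigl(e^{-\im t}+\cos\re t\bigr).
\end{equation}
On the segments, with $\tau=\im t\in[0,1]$, the last bracket is $e^{-\tau}-\cos(\pi\tau/3)$. By convexity it is at most $-\tau/8$.
The quotient $(h-h(\pm\pi))/\tau$ is continuous in $(\eps,r,\tau)$, including $\tau=0$, so it remains negative for small $\eps$.
Since $h(\pi)=\rho h_0<h_0$, we obtain 2).

On the half-lines $|e^\sigma|$ is a constant multiple of $e^{-\tau}$, and
$$
e^\tau(h-\re A)=\re\bigl(e^{(\eps+i)b^\pm}\Psi(e^{it})\bigr).
$$
Here $|e^{it}|\leqslant1/e<r$, and the right hand side converges as $\eps\to0$, uniformly in $\tau\geqslant0$. By (\ref{limit}) its limit
is at most $\frac2e\bigl(\frac1e-\frac12\bigr)<0$. This gives 3). {\hfill $\Box$}
\medskip

We fix such $N\geqslant100$ and $r$. For large $m$ put $b_m^\pm=b^\pm+2\pi m$. Let $\Pi_m$ be the union of the trapezoid with the vertices
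$v_m$, $b_m^-$, $b_m^+$, $v_{m+1}$ and of the {\it channel}
$$
\im t\geqslant1,\qquad |\im\sigma-2\pi m-\eps|\leqslant2\pi/3,\qquad \re\sigma\geqslant0 .
$$
The polygon $\Pi_m$ contains no pole of $q'$, and we continue $q$ to it from $[v_m,v_{m+1}]$. The two long sides of the channel lie on
translates of the half-lines of Lemma 4. Hence $h\leqslant h_m-\kappa|e^\sigma|$ on them, and $h\leqslant h_m$ on the slanted sides of the trapezoid.

In the channel $0\leqslant\im t\leqslant\eps\re t$. Therefore $|t|$ is of the order of $m$, and
$$
|\arg W|\leqslant2\pi/3+5\eps<3\pi/4 .
$$
In the trapezoid $W$ is small. So $g$ is meromorphic near $\Pi_m$, and we can use $\Pi_m$ to estimate
$$
J_m=\int_{v_m}^{v_{m+1}}e^qg\,dt .
$$

{\bf Lemma 5.} {\it If $c\notin E$, then $(\ref{model})$ has a solution $y\sim\psi_1$ on the positive axis.}
\medskip

{\bf Proof.} Now $g$ has no poles in $\Pi_m$, and we move the path of integration to the rest of the boundary of $\Pi_m$. Put $S=|e^\sigma|$, so that
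$|W|=|t|^4/S$. On the long sides of the channel, Lemmas 3 and 4 give
$$
|e^qg|\leqslant C\exp\bigl(h_m-\kappa S-\tfrac14|t|^2S^{-1/2}\bigr)\leqslant C\exp\bigl(h_m-\kappa_1m^{4/3}\bigr),\qquad\kappa_1>0
$$
(consider the cases $S\geqslant m^{4/3}$ and $S\leqslant m^{4/3}$). The same bound holds at the far end of the channel, where $S=1$ and
$h=h_m+O(1)$ by (\ref{upper}). The length of these three sides is $O(m)$.

On the two slanted sides of the trapezoid we write $e^qg=(e^qy_K)'+e^qg_K$. The second term contributes $O(e^{h_m}\rho^{-Km})$. The values of
$e^qy_K$ at $b_m^\pm$ are $O(\exp(h_m-\kappa_2\rho^m))$ with $\kappa_2>0$. Altogether, for every $K$,
\begin{equation}\label{incr}
J_m-e^qy_K\Big|_{v_m}^{v_{m+1}}=O\bigl(e^{h_m}\rho^{-Km}\bigr).
\end{equation}

In particular $J_m=O(e^{h_m})$, and $\sum J_m$ converges. Let $y$ be the solution of (\ref{model}) for which
$(e^qy)(v_m)=-\sum_{l\geqslant m}J_l$ for all large $m$. It does not depend on $K$. The sequence $h_m$ decreases to $-\infty$, so summing
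(\ref{incr}) we find that $(y-y_K)(v_m)=O(\rho^{-Km})$. Next, $(e^q(y-y_K))'=e^qg_K$, and $h$ increases from $v_m$ to $t$ when $|t-v_m|\leqslant\pi$.
Hence $y-y_K=O(\rho^{-Km})$ on this whole interval. That is, $y-y_K=O(x^K)$.

Finally, $(y-y_K)'=g_K-(y-y_K)/w$, and $1/w$ is $O(1/x)$ on the positive axis together with its $t$-derivatives. Therefore
$\delta^j(y-y_K)=O(x^{K-j})$ for all $j$ and $K$. {\hfill $\Box$}
\medskip

For $c\in E$ we need to exclude a somewhat wider class of solutions.
\medskip

{\bf Definition.} A function $y$ meromorphic along a ray is {\it tempered} if there is $C$ with the following property: for every
sufficiently small point $x_0$ of the ray, the ray contains a point $x$ with $|\ln x-\ln x_0|\leqslant|x_0|$ and $|y(x)|\leqslant|x_0|^{-C}$.
\medskip

{\bf Lemma 6.} {\it If $c\in E$, then $(\ref{model})$ has no tempered solution on the positive axis.}
\medskip

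{\bf Proof.} Let $y$ be a tempered solution. There are real points $t_m=v_m+O(\rho^{-m})$ with $|y(t_m)|\leqslant e^{Cm}$. Since
$q'=O(\rho^m)$ near $v_m$, one has $h=h_m+O(1)$ between $v_m$ and $t_m$. Integration of $(e^qy)'=e^qg$ from $t_m$ to $t_{m+1}$ gives
\begin{equation}\label{small}
J_m=O(e^{h_m+Cm}).
\end{equation}
We will see that the poles of $G_c$ make $J_m$ much larger.

Introduce a coordinate $s$ in the channel by $\sigma=2\pi im+4\ln m+s$. With $B=(2\pi)^4(1-i\eps)^{-4}$ we have, locally uniformly in $s$,
\begin{equation}\label{t4}
t^4=Bm^4\Bigl(1+\frac{8\ln m}{\pi im}+O(1/m)\Bigr),\qquad W=\frac{t^4}{m^4}\,e^{-s}\to Be^{-s}.
\end{equation}
For bounded $s$ the value $e^{it}$ is exponentially small in $m$. So (\ref{upper}) gives
\begin{equation}\label{qs}
q-\rho^mA=\Psi(0)\,m^4e^s+o(1)=\Psi(0)\,t^4/W+o(1).
\end{equation}
The argument of $\Psi(0)B$ is $5\arctan\eps$. Hence $\mu=\re(\Psi(0)B/W_0)$ is positive, where $W_0$ is the pole from Lemma 3.

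Consider the half-strip $\re s\geqslant-s_0$, $|\im s-\eps|\leqslant2\pi/3$. It contains finitely many poles of $G_c(Be^{-s})$, since $G_c$ is
holomorphic at $0$. Take $s_0$ so large that $\ln(B/W_0)$ is an interior point and $|\Psi(0)|e^{-s_0}<\mu/2$. On the horizontal sides
$\re(\Psi(0)e^s)<0$. Indent the boundary slightly inwards around the poles lying on it, keeping $\re(\Psi(0)e^s)<\mu/2$ on the
whole boundary. Let $\Pi_m'$ consist of the trapezoid and of the part of the channel lying in the indented half-strip.

The integral of $e^qg$ over $\partial\Pi'_m\setminus[v_m,v_{m+1}]$ is
\begin{equation}\label{bdry}
O\bigl(m\,\exp(h_m+\mu m^4/2)\bigr).
\end{equation}
Indeed, $|W|\leqslant Ce^{-\re s}$ in $\Pi'_m$. So in the part where $\re s$ exceeds a large constant, $g$ is bounded, and $h\leqslant h_m$ on the
contour. On the rest of the contour $s$ is bounded, $g$ is bounded by (\ref{t4}), and (\ref{qs}) applies.

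It remains to add the residues. Let $W_0,\dots,W_l$ be the poles of $G_c$ corresponding to the interior of the indented half-strip, and let
$d_0,\dots,d_l$ be their orders. For large $m$, by (\ref{t4}) and Hurwitz's theorem, the poles of $g$ in $\Pi'_m$ are $l+1$ points
$t_{jm}$ with $W(t_{jm})=W_j$, and their $s$-coordinates converge. By (\ref{qs}), each derivative of $q$ at these points is of the exact
order $m^4$. Hence the modulus of the residue of $e^qg$ at $t_{jm}$ lies between two positive multiples of $m^{4(d_j-1)}e^{h(t_{jm})}$.
Put $z_j=\Psi(0)B/W_j$. From (\ref{t4}) and (\ref{qs}),
$$
h(t_{jm})=h_m+m^4\re z_j+\frac8\pi\,m^3\ln m\cdot\im z_j+O(m^3).
$$
The numbers $z_j$ are distinct. Among those with the greatest real part, take the one with the greatest imaginary part. Its residue
dominates all the other residues. It also dominates (\ref{bdry}), because its $\re z_j$ is at least $\re z_0=\mu$. Thus
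$|J_m|\geqslant\exp(h_m+\mu m^4/2)$ for large $m$, which contradicts (\ref{small}). {\hfill $\Box$}

\section{Proof of the theorem on the undecidability}

We still have to exclude the other rays and to replace (\ref{model}) by a polynomial equation. For the first task we use the Euler series
$\sum_{k\geqslant0}k!\,z^{k+1}$. If $z$ is a function of $x$, this series formally satisfies
\begin{equation}\label{euler}
z^2\,\delta y=(y-z)\,\delta z .
\end{equation}

{\bf Lemma 7.} {\it Let $z$ be holomorphic and non-vanishing along a ray. Suppose that $z=O(|x|^a)$ for some $a>0$, that $\delta z/z$ is bounded, and that
$\arg z$ is unbounded as $x\to0$. Then $(\ref{euler})$ has no tempered solution on this ray.}
\medskip

{\bf Proof.} With $s=1/z$ the equation becomes $d(e^sy)=e^s\,ds/s$. Arbitrarily near the origin, the ray contains an interval on which
$\arg s$ passes from an odd multiple of $\pi$ to a neighbouring odd multiple. If $y$ is tempered, we can move the ends of this interval so that
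$y=O(|x|^{-C})$ at them, changing $\arg s$ only by $o(1)$. Then $e^sy\to0$ at both ends. But the integral of $e^s\,ds/s$ over the interval tends to
Hankel's integral $\pm2\pi i$, a contradiction. {\hfill $\Box$}
\medskip

In the rest of this section
$$
z=x(1+x+\cos\ln x),\qquad \psi_3=\sum_{k\geqslant0}k!\,z^{k+1}.
$$
On the positive axis $z>0$, and $e^{-1/z}\,{\rm Ei}(1/z)$ is a real analytic solution of (\ref{euler}) with the expansion $\psi_3$. On a ray
$\arg x=\theta\ne0$ the function $\cos\ln x$ runs over an ellipse surrounding $-1$, so Lemma 7 applies there.
\medskip

{\bf Lemma 8.} {\it Let $P$ and $Q$ be holomorphic along a ray and have expansions in ${\mathbb C}[\ln x,x^i,x^{-i}][[x]]$, that of $Q$ being
non-zero. Then $P/Q$ is tempered.}
\medskip

{\bf Proof.} Let $x^a(\ln x)^b\,T(\ln x)$ be the leading term of the expansion of $Q$, where $T\ne0$ is a trigonometric polynomial. The function
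$\widetilde Q=x^{-a}(\ln x)^{-b}Q$ satisfies $\delta^j\widetilde Q-T^{(j)}(\ln x)\to0$ for all $j$. By periodicity, there is $p$ such that
$\sum_{j\leqslant p}|\delta^j\widetilde Q|$ is bounded away from zero for small $x$, while $\delta^{p+1}\widetilde Q$ is bounded. By Taylor's formula, the maximum of
$|\widetilde Q|$ over $|\ln x-\ln x_0|\leqslant|x_0|$ is at least a positive multiple of $|x_0|^p$. Since $P$ grows at most as a power of $\ln x$,
the assertion follows. {\hfill $\Box$}
\medskip

Now regard $c$ as an indeterminate with $\delta c=0$. All our series belong to the domain
$$
{\cal R}={\mathbb C}[c,c^{-1},\ln x,x^i,x^{-i}][[x]].
$$
It carries a complex conjugation which commutes with $\delta$, fixes $c$, $x$, $\ln x$, and interchanges $x^i$ and $x^{-i}$. Put
$\psi_2=\overline{\psi_1}$. With $L=\ln(1+W)$ and with $u$, $X_j$ as in Section 4, let $\chi_1,\dots,\chi_e\in\cal R$ be the list
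$$
c,\quad c^{-1},\quad \pi,\quad r,\quad \ln x,\quad x^{\pm i},\quad \frac1{1+W},\quad L,\quad e^{L/2},\quad \exp(1-e^{L/2}),
$$
$$
\frac1{1+\eta_cL},\quad u,\quad \exp(\pm iu^{2j}),\quad \exp(\pm i\pi X_j(u)),\quad \frac1{f_c(u)}\qquad(j=1,\dots,d),
$$
followed by the conjugate list. Each member $\chi$ satisfies a relation of one of the forms
\begin{equation}\label{tower}
\delta\chi=P,\qquad \delta\chi=P\chi,\qquad P\chi=1,
\end{equation}
where $P$ is a polynomial over ${\mathbb Q}(i)$ in $x$ and the preceding members. So the ring ${\cal A}_0={\mathbb Q}(i)[x,\chi_1,\dots,\chi_e]$ is
closed under $\delta$. It contains $w$, $g$, $z$ and their conjugates.

For a numerical value of $c$, the series $\chi_j$ converge absolutely for small $x$ on every ray, and they are the asymptotic expansions of their sums.
Thus summation is a homomorphism on ${\cal A}_0$ commuting with $\delta$. Let ${\cal K}_0$ be the field of fractions of ${\cal A}_0$.
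\medskip

{\bf Lemma 9.} {\it The series $\psi_1,\psi_2,\psi_3$ are algebraically independent over ${\cal K}_0$.}
\medskip

{\bf Proof.} The argument is of the Kolchin--Ostrowski type. Each $\psi_j$ satisfies an equation $\delta y=\alpha_jy+\beta_j$ over ${\cal K}_0$, with
$$
\alpha_1=N/w,\qquad\alpha_2=N/\overline w,\qquad\alpha_3=\delta z/z^2 .
$$
None of these equations has a solution in ${\cal K}_0$. Indeed, write such a solution as $P/Q$ with $P,Q\in{\cal A}_0$. As $E$ is infinite, $Q$ remains
non-zero for some $c\in E$. By Lemma 8, summation gives a tempered solution on every ray. This contradicts Lemma 6 for $j=1$ and Lemma 7 for $j=3$.
The case $j=2$ follows by conjugation.

The leading coefficients of $\alpha_1,\alpha_2,\alpha_3$, at $x^{-1}$, are rational functions of $x^i$ with disjoint non-empty sets of poles in
${\mathbb C}\setminus\{0\}$. Hence every non-trivial integer combination of the $\alpha_j$ has valuation $-1$. It is therefore not a logarithmic
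derivative in ${\cal K}_0$, since these have non-negative valuation.

Suppose that a non-zero polynomial $V=\sum\gamma_\nu Y^\nu\in{\cal K}_0[Y_1,Y_2,Y_3]$ vanishes at $(\psi_1,\psi_2,\psi_3)$. Take it with the least possible
leading monomial $Y^\mu$ in the graded lexicographic order, and with $\gamma_\mu=1$. Extend $\delta$ by $\delta Y_j=\alpha_jY_j+\beta_j$. By minimality,
$\delta V=(\sum\mu_j\alpha_j)V$. For $|\nu|=|\mu|$ this gives $\delta\gamma_\nu=\gamma_\nu\sum(\mu_j-\nu_j)\alpha_j$, so $\gamma_\nu=0$ unless $\nu=\mu$.
Now take $j$ with $\mu_j>0$, and let $\gamma$ be the coefficient of $Y^\mu/Y_j$ in $V$. Then $\delta\gamma=\alpha_j\gamma-\mu_j\beta_j$. Thus
$-\gamma/\mu_j\in{\cal K}_0$ solves the $j$-th equation, which is impossible. {\hfill $\Box$}
\medskip

{\bf Proof of Theorem 2.} Let $\cal K$ be the field generated over ${\mathbb Q}(x)$ by the real and imaginary parts of all the $\chi_j$ and $\psi_j$. It
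consists of the elements of ${\cal K}_0(\psi_1,\psi_2,\psi_3)$ fixed by conjugation, so it is a differential field of finite transcendence degree.

We use the primitive element theorem of differential algebra \cite{Ko}: an extension of an ordinary differential field of characteristic zero with a
non-zero derivation, generated by finitely many differentially algebraic elements, is generated as a differential field by one linear combination of
them over the base field. Clearing denominators, we obtain a generator $\varphi\in\cal R$ of $\cal K$ over ${\mathbb Q}(x)$ which is a linear combination of
the above real and imaginary parts with coefficients in ${\mathbb Z}[x]$. Its specializations $\varphi_c$ have the form stated in the theorem.

Let $F\in{\mathbb Z}[x,y_0,\dots,y_n]$ be an irreducible polynomial of the least order vanishing at $\varphi$. Then all the $\varphi_c$ satisfy (\ref{ODE}), and
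$$
{\mathbb Q}[x,\Phi]\cong{\mathbb Q}[x,y_0,\dots,y_n]/(F),\qquad {\cal K}={\mathbb Q}(x,\Phi).
$$

{\it Let $c\notin E$.} Send the elements of ${\cal A}_0$ to their sums on the positive axis. Send $\psi_1$ to the solution from Lemma 5, $\psi_2$ to
its conjugate, and $\psi_3$ to $e^{-1/z}\,{\rm Ei}(1/z)$. The functions $w$ and $z$ do not vanish on this axis. By Lemma 9 we obtain a homomorphism
from the differential ring
$$
{\cal A}_0[\psi_1,\psi_2,\psi_3,\,1/w,\,1/\overline w,\,1/z]
$$
to the germs of analytic functions on the axis. It commutes with $\delta$, as it does so on the generators. The image of $\varphi$ is therefore a real analytic
solution of (\ref{ODE}), and its expansion is $\varphi_c$.

{\it Let $c\in E$.} Choose, independently of $c$, a multiple $H\in{\mathbb Q}[x,y_0,\dots,y_n]$ of $\partial F/\partial y_n$ such that $H(x,\Phi)\ne0$ and
the products of $H(x,\Phi)$ with all the $\chi_j$ and $\psi_j$ lie in ${\mathbb Q}(i)[x,\Phi]$. The series $H(x,\Phi)$ specializes to zero for only
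finitely many values of $c$, and we take $c$ greater than these.

Suppose that (\ref{ODE}) has a solution $y\sim\varphi_c$ on some ray. The function $H^*=H(x,y,\dots,\delta^ny)$ has a non-zero expansion. Hence
the substitution $\delta^j\varphi\mapsto\delta^jy$, $j\leqslant n$, defines a ${\mathbb Q}(i)[x]$-linear homomorphism $a\mapsto a^*$ from the ring
${\mathbb Q}(i)[x,\Phi,1/H(x,\Phi)]$ to the functions meromorphic along the ray. Differentiation of $F=0$ expresses $\delta^{n+1}\varphi$ and
$\delta^{n+1}y$ by the same fraction with the denominator $\partial F/\partial y_n$. So this ring is closed under $\delta$, and the homomorphism commutes with $\delta$.
For $a=\chi_j$ or $a=\psi_j$, the function $H^*a^*$ is a polynomial in $x,y,\dots,\delta^ny$. Its expansion is the series $H(x,\Phi)\,a$ taken at the
given value of $c$.

We claim that $\chi_j^*$ is the sum $\chi_j^\circ$ of the series $\chi_j$. If this holds for the preceding members of the list, then by (\ref{tower})
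the difference $\chi_j^*-\chi_j^\circ$ is a constant or a constant multiple of $\chi_j^\circ$. The function $H^*(\chi_j^*-\chi_j^\circ)$ has the
zero expansion, whereas $H^*$ and $H^*\chi_j^\circ$ do not. So the constant is zero, and the claim follows by induction.

Consequently $\psi_1^*$ and $\psi_3^*$ are solutions of (\ref{model}) and (\ref{euler}) on the ray. They are tempered by Lemma 8. This contradicts
Lemma 6 if the ray is $\arg x=0$, and Lemma 7 otherwise. {\hfill $\Box$}
\medskip

{\bf Remark.} Realization in a prescribed closed sector is undecidable as well. In the sector $0\leqslant\arg x\leqslant\pi/4$ one has $\im t\leqslant0$ and
$\im q'>0$, so $h$ increases when $t$ moves vertically down from the real axis. Hence the estimates for $y-y_K$ in Lemma 5 hold in this whole sector.
Repeat the last proof with a primitive element of ${\cal K}_0(\psi_1)$ over ${\mathbb Q}(i)(x)$. This gives an equation over ${\mathbb Z}[i]$ and a family of
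complex Dulac series which, for large $c$, is realized in this sector if and only if $c\notin E$.

\section{Examples}

The first example illustrates Theorem 1 outside the range of the convergence theorems. The second one shows the role of the
imaginary parts.
\medskip

{\bf Example 1.} The equation
$$
F(x,y,\delta y,\delta^2y):=\delta y-1-xy\,(1+\delta^2y)=0
$$
has the formal solutions
$$
\varphi=(\ln x+C)+(\ln x+C-1)\,x+\sum_{k=2}^\infty p_k(\ln x)\,x^k,\qquad C\in\mathbb C .
$$
Here $(k+d/dt)p_k(t)$ is a polynomial in the preceding coefficients and their derivatives, and this determines the polynomial $p_k$ uniquely.
Along $\varphi$ one has
$$
\frac{\partial F}{\partial y_0}=-x+\dots,\qquad\frac{\partial F}{\partial y_1}=1,\qquad\frac{\partial F}{\partial y_2}=-(\ln x+C)\,x+\dots\,.
$$
The Newton polygon has a side of slope $1$, so the convergence conditions of \cite{GG1}, \cite{GG3} fail. By Theorem 1, each of these series
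is realized in a sector about any given ray.
\medskip

{\bf Example 2.} Let $\re\lambda>0$. The series $\varphi=\sum_{k\geqslant0}k!\,x^{(k+1)\lambda}$ formally satisfies
$$
F(y,\delta y,\delta^2y):=y\,\delta^2y-(\delta y-\lambda y)(\delta y+\lambda)=0,
$$
and along $\varphi$
$$
\frac{\partial F}{\partial y_0}=\lambda^2+\dots,\qquad\frac{\partial F}{\partial y_1}=-\lambda+\dots,\qquad
\frac{\partial F}{\partial y_2}=x^\lambda+\dots\,.
$$
The condition of Theorem 1 holds exactly when $\lambda$ is real.

Conversely, let $y\sim\varphi$ be a solution on some ray. The equation says that $z=\lambda y/(\delta y+\lambda)$ satisfies $\delta z=\lambda z$, and
the leading term of $y$ gives $z=x^\lambda$. Hence $y$ is a bounded solution of (\ref{euler}). By Lemma 7, $\arg x^\lambda$ is bounded on the ray, so
$\lambda$ is real. In this family the condition of Theorem 1 is thus both necessary and sufficient.

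\end{document}
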